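# A short proof of the classification of smooth threefold flops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Wemyss characterised and listed the contraction algebras of smooth single-curve threefold flops and divisor-to-curve contractions, and deduced the classification of flops. We give a much shorter proof, with the same lists. The algebra is done in the tangent cone, where a few identities replace the standard basis computations. One valuation argument constructs all the contractions.

## 1. Introduction

### 1.1 The theorem

Let $F=\mathbb C\langle\!\langle x,y\rangle\!\rangle$, with maximal ideal $\mathfrak n$. We write $O_k$ for an element of $\mathfrak n^k$ and $\sim$ for cyclic equivalence. Put $\operatorname{Jac}(f)=F/J$, where $J$ is the closed ideal generated by the cyclic derivatives $\delta_xf,\delta_yf$. The *necklace* $N_{i,j}$ is the sum of all words with $i$ letters $x$ and $j$ letters $y$, divided by $i+j$.

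For a vertex $i$ of an ADE diagram $\Delta$, let $\Gamma(\Delta,i)=e_i\Pi e_i$, where $\Pi$ is the preprojective algebra. The *label* of $i$ is its coefficient in the highest root. We say that $f$ has *algebraic length* $\ell$ if the quotient of $\operatorname{Jac}(f)$ by some central element is isomorphic to a $\Gamma(\Delta,i)$ with label $\ell$.

A *contraction* is a projective birational crepant morphism $\mathcal X\to\operatorname{Spec}R$, with $\mathcal X$ regular, $R$ complete local cDV, and reduced closed fibre $C\cong\mathbb P^1$. It is *flopping* if $R$ is isolated, and *divisor-to-curve* otherwise. Its *length* is the generic multiplicity of the closed fibre.

Here is the list. In it $\varepsilon_i\in\{0,1\}$, $p,q\in\mathbb C[y]$, $\alpha_{ij}\in\mathbb C$ and $\lambda\neq0$.

| $\ell$ | $g$ |
|---|---|
| 1 | $x^2+\varepsilon_1y^n$, with $n\ge2$ |
| 2 | $x^2y+\varepsilon_2y^{2n}+\varepsilon_3y^{2m-1}$, with $2n-1\ge m\ge2$ |
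| 3 | $x^3+xy^3+y^4p$ |
| 4 | $x^3+y^4+N_{2,3}+\sum_{\mathcal T_4}\alpha_{ij}N_{i,j}$ |
| 5 | $x^3+N_{2,2}+y^5+xy^5p+y^6q$ |
| 6 | $x^3+y^4+N_{3,3}+\lambda N_{2,4}+\sum_{\mathcal T_6}\alpha_{ij}N_{i,j}$ |

The index sets are
$$\begin{aligned}
\mathcal T_4&=\{(2,4),(4,6),(0,11)\}\cup\{(k,k):3\le k\le7\},\\
\mathcal T_6&=\{(3,4),(3,5),(3,6),(4,8),(5,9)\}\cup\{(2k,3k),(2k,3k+1):2\le k\le5\}.
\end{aligned}$$

**Theorem A** ([1, Theorems 1.2, 1.3, 9.2]). *For a $\mathbb C$-algebra $B$ and $1\le\ell\le6$, the following are equivalent.*

1. *$B\cong\operatorname{Jac}(f)$ for some $f$ of algebraic length $\ell$.*
2. *$B\cong\operatorname{Jac}(g)$ for some $g$ in row $\ell$.*
3. *$B$ is the contraction algebra of a contraction of length $\ell$.*

*The number $\ell$ is determined by $B$. The algebra $\operatorname{Jac}(g)$ is infinite dimensional exactly when $\varepsilon_1=0$ in row 1, $\varepsilon_2=0$ in row 2, or $p=0$ in row 3.*

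In each row, the bidegrees of the first three nonzero terms (or of all terms, if there are fewer) are affinely independent. Scaling $x$, $y$ and $g$ therefore gives these terms any nonzero coefficients. We do this freely, and call $g$ *normalised* when these terms are necklaces with coefficient 1.

For a polynomial $g=\sum\lambda_{ij}N_{i,j}$, let $X_g$ be the threefold glued from two copies of $\mathbb A^3$ by
$$u'=u^{-1},\qquad w'=u^{-1}w,\qquad v'=u^3v+\Phi,\qquad \Phi=\sum\lambda_{ij}u^{2-j}w^{i+j-1}.$$
It contains the curve $C=\{v=w=0\}\cong\mathbb P^1$.

**Theorem B** ([1, Theorem 1.4]). *The formal neighbourhoods of the curves in flopping contractions of length $\ell$ are exactly the completions of $X_g$ along $C$, for normalised $g$ in row $\ell$ with $\dim\operatorname{Jac}(g)<\infty$.*

### 1.2 Previous work and what is new

Both theorems are due to Brown and Wemyss [1]. Their proof computes centres of truncated Jacobi algebras and compares them with tables for the algebras $\Gamma(\Delta,i)$. It proves finite dimensionality by standard bases, which in length 6 takes eleven elements reaching degree 22. It obtains the list by explicit coordinate changes, degree by degree. Lengths 1 and 2 are imported from [2]. The existence of the remaining flops is imported from a companion paper, whose result is stated in [4, Theorem 1.7].

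Bi [5] proves a realisation theorem under a growth hypothesis in place of algebraic length. In lengths 3, 4 and 6 he splits the potential into three one-variable series and uses Karmazyn's universal flopping algebras [7]. In length 5 he imports the gluing theorem of [4]. Length 3 was also realised by Pan (see the accounts in [5, 6]), and Karmazyn and Pan [6] obtain the numerical invariants from root systems.

The contribution here is a simpler proof of Theorems A and B. It uses no result of [1–7] or of the companion paper, and no computer calculation. There are four simplifications.

* One invariant of the tangent cone, the *type*, is unchanged by central quotients (§3). This removes the need for tables or presentations of the algebras $\Gamma(\Delta,i)$.
* The lists are read off from cyclic words in the tangent cone (Lemma 1).
* Finite dimensionality follows from two identities in lengths 4 and 6 (Lemma 5), and from evaluating one word in two ways in length 5 (§4.6).
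* One valuation argument contracts the curve in all six rows, including the divisor-to-curve cases (§5).

The preparation of low-order terms, the use of lowest forms of central elements, and the positivity argument in length 5 follow ideas in [1]. The word in §4.6 was extracted from the standard basis given there. Lemma 6 is a result of [3], for which we give a direct proof. Studying a curve through a filtration with line bundle quotients is a classical method; see for example [17].

### 1.3 Quoted results

Besides standard formal geometry, we use the following facts, all of which predate the classification.

**(G1)** The contraction algebra $A_{\rm con}$ is the base of the universal noncommutative deformation of $\mathcal O_C(-1)$. It is finite dimensional if and only if the contraction is flopping [8, 9]. It is isomorphic to $\operatorname{Jac}(f)$ for some $f\in F$ [10].

**(G2)** For general $h$ in the maximal ideal of $R$, the surface $\{h=0\}\subset\mathcal X$ is the partial resolution of a Du Val singularity $\Delta$ extracting one vertex $i$ [11]. The label of $i$ is the length, and $h$ induces a central element with $A_{\rm con}/(h)\cong\Gamma(\Delta,i)$ [8, (3.C)]. For a flop, these last two assertions hold for every $h$ cutting out such a partial resolution.

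**(G3)** Every pair $(\Delta,i)$ arises from some $h$ on some flop [12; 13, §1]. For a flop and general $h$, the pair depends only on the length [13, Main Theorem].

**(G4)** A normal threefold point is cDV if it has a resolution with trivial canonical bundle and one-dimensional fibre over the point [11; 14, §5.3].

**(G5)** For flops, $A_{\rm con}$ determines $R$ [15]. The two small resolutions are exchanged by an involution of $R$ [16]. This fact is needed only for Theorem B.

## 2. The tangent cone

Let $T=\mathbb C\langle x,y\rangle$. For a closed ideal $I\subset\mathfrak n$, let $I^*\subset T$ be its ideal of lowest forms, so that $\operatorname{gr}(F/I)=T/I^*$. Put
$$\sigma=xy^2+yxy+y^2x,\qquad \rho=[x,\,yxy^2+y^2xy].$$
Let $W=\langle y^3,\sigma,xyx\rangle\subset T/(x^2)$ be the image of the symmetric cubic tensors. Identify $\alpha y^3+\beta\sigma+\gamma xyx$ with the quadratic form $\alpha Y^2+2\beta XY+\gamma X^2$. Up to scalars, this is compatible with linear substitutions preserving $\mathbb Cx$.

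**Definition.** The algebra $F/I$ has *type 1* if $I_1^*\ne0$. It has *type 2* if $I_1^*=0$ and $\dim I_2^*\ge2$. If $I_2^*$ is spanned by a square, choose coordinates in which it is $x^2$, and let $W_I$ be the intersection of $W$ with the image of $I_3^*$. Then $F/I$ has

* *type 3* if $W_I$ contains a nondegenerate form;
* *type 5* if $W_I=\mathbb C\,xyx$;
* *type 4* if $W_I=\mathbb Cy^3$ for a suitable $y$, and $\rho\in I^*$;
* *type 6* if $W_I=\mathbb Cy^3$ for a suitable $y$, and $\rho\notin I^*$.

Otherwise it has no type. In the last two cases $x$ and $y$ are unique up to scalars, so the type is an isomorphism invariant.

From now on $f\in\mathfrak n^2$ and $A=\operatorname{Jac}(f)$, with radical $\mathfrak j$. (A linear term in $f$ gives the zero algebra.) Write $f\approx g$ if a substitution tangent to the identity takes $f$ to $g$, up to $\sim$. Substitutions transport the Jacobi ideal [18, Proposition 3.7], so $\approx$ preserves both $J^*$ and the isomorphism class of $A$.

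Call a form *removable* if it is cyclically equivalent to a sum of terms $rw$, with $r\in J^*$ and $w$ a word of length at least 2. In types 4, 5 and 6 we also allow $w$ to be a single letter when $\deg r\ge4$.

**Lemma 1.** *If $h$ is removable of degree $n$, then $f\approx f+h+O_{n+1}$.*

*Proof.* Lift each $r$ to $\tilde r\in J$. Rotating words gives
$$\sum\tilde rw\sim\xi(x)\,\delta_xf+\xi(y)\,\delta_yf\sim\xi(f)$$
for a derivation $\xi$ with $\xi(x),\xi(y)\in\mathfrak n^2$. This includes the single-letter case. There the lowest forms of $\delta_xf,\delta_yf$ are $x^2$ and a cubic outside $(x^2)$, so neither derivative occurs in $\tilde r$ with a nonzero constant coefficient. Since $\xi$ preserves $\sim$ and raises order, $e^\xi(f)\sim f+h+O_{n+1}$. ∎

We always use finitely many forms $r$, so $\xi\to0$ as $n\to\infty$ and successive substitutions converge. Thus, **if a set $S_n$ spans the forms of degree $n$ modulo removable ones for each $n>d$, we may take $f_n\in\operatorname{span}S_n$ for all $n>d$, without changing $f_{\le d}$.**

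If $f_2\neq0$, then $A$ has type 1. Otherwise $f_3$ is, up to $\sim$, a binary cubic. If it is zero, $A$ has no type. If it is not a cube, we may take $f_3=x^2y+\varepsilon y^3$, and $A$ has type 2.

If $f_3=x^3/3$, remove all higher words containing $x^2$. Then $f_4=\alpha y^4/4+\beta xy^3+\gamma xyxy/2$, and $W_J$ is spanned by $\alpha Y^2+2\beta XY+\gamma X^2$. A linear substitution makes this form $0$, $\alpha Y^2+2XY$, $X^2$ or $Y^2$. By Lemma 1 we may take $f$ to be, respectively,
$$\begin{array}{ll}
\text{(P0)}& x^3/3+O_5,\\
\text{(P3)}& x^3/3+xy^3+\alpha y^4/4+O_5,\\
\text{(P5)}& x^3/3+xyxy/2+\beta xy^4+\kappa y^5/5+O_6,\\
\text{(P46)}& x^3/3+y^4/4+\varphi(a,b),\qquad \varphi=\kappa ab+\alpha a^3/3+\beta b^2/2+O_7.
\end{array}$$
Here and below $a=xy$ and $b=xy^2$, and degrees are always counted in $x,y$.

**Lemma 2.** *In low degrees, $J^*$ has the following generators.*

* *(P0), through degree 4: $x^2$ and $\delta_yf_5$.*
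* *(P5), through degree 5: $x^2$, $xyx$, the form $\kappa xy^4-yxy^2x+\beta(xy^2xy+xy^3x)$, and its reverse.*
* *(P46) with $\kappa\ne0$, through degree 5: $x^2$, $y^3$ and $\rho$.*
* *(P46) with $\kappa=0$, through degree 6: $x^2$, $y^3$ and $\rho'=[x,\,\alpha yxyxy+\beta y^2xy^2]$.*

*Proof.* As in the diamond lemma [19], new lowest forms arise only from overlaps of the leading words. We use the identity $[x,\delta_xf]+[y,\delta_yf]=0$.

In (P0), the overlap $x^3$ gives an element of order at least 5. In (P46), the overlaps $x^3$ and $y^4$ both give $\pm[x,\delta_xf]=\pm[x,\delta_x\varphi]$.

In (P5), the identity resolves the overlap $x^3$, and $xyxyx$ contributes only in degrees at least 6. The other two overlaps give $x\,\delta_yf-\delta_xf\,yx$ and $\delta_yf\,x-xy\,\delta_xf$. Modulo $(x^2,xyx)$, their quintic parts are the stated forms. ∎

So (P0) has no type, and (P3), (P5) have types 3, 5. The form (P46) has type 4 if $\kappa\neq0$, and type 6 otherwise. Call a prepared $f$ *admissible* if it has a type, with the further conditions $\kappa\ne0$ in type 5 and $\alpha\beta\neq0$ in type 6.

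## 3. Central quotients

**Proposition 3.** *Let $z\in\mathfrak j$ be central, and put $B=A/(z)=F/I$.*

*(a) $A$ and $B$ have the same type, or both have none.*

*(b) If this type is $\ell\in\{5,6\}$ and $B\cong\Gamma(E_8,i)$ with label $\ell$, then $f$ is admissible.*

*Proof.* We begin with two observations.

(i) A cyclic word of length at most 5 in two letters equals its reverse. So the derivatives of $f_k$ are invariant under reversal for $k\le5$. The commutator of a letter with an invariant form is anti-invariant.

(ii) The algebras $T/(x^2)$, $T/(x^2,y^3)$ and $T/(x)^2$ have no nonzero central form $c$ of positive degree. Here $(x)^2$ is spanned by the words with at least two letters $x$.

For the first two algebras, choose a word $w$ of $c$ with the most syllables (maximal powers of one letter). If $w$ begins with $x$, then $yw$ occurs in $cy$ and $y^2w$ occurs in $cy^2$. So the last syllable of $w$ is both $y$ and $y^2$, which is absurd. If $w$ begins with $y$, then $xw=w'x$ for a word $w'$ of $c$ covered by the first case. For the third algebra, commuting with $x$ excludes the power of $y$, and commuting with $y$ excludes the words $y^ixy^j$.

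Now let $z$ have order $m$, with $m=\infty$ if $z=0$. For finite $m$, its lowest form $c$ is a nonzero central element of $T/J^*$. The ideals $I^*$ and $J^*$ agree below degree $m$, and $I_m^*=J_m^*+\mathbb Cc$.

Type 1 passes to quotients, so assume $f_2=0$. By (i), $[x,y]\notin J^*$, so $m\geq2$. This settles type 2. If $f_3=0$ and $B$ had a type, we could take $c=x^2$. Then $[y,x^2]\in J_3^*$, contrary to (i).

Let $f_3=x^3/3$. If $m=2$, write $c=\lambda xy+\mu yx+\nu y^2$. Modulo $x^2$,
$$[x,c]=(\mu-\lambda)xyx+\nu(xy^2-y^2x),\qquad [y,c]=-\lambda xy^2+(\lambda-\mu)yxy+\mu y^2x.$$
Both must lie in $W$, which forces $c=0$. Hence $m\geq3$, and this settles (P3).

*Case (P0).* If $B$ has a type, then $m=3$ and $c\in W$. By (i) and Lemma 2, $c$ is central in $T/(x^2)$. This contradicts (ii).

*Case (P5).* Through degree 4 we have $J^*\subset(x)^2$. If $m=3$, then (ii) gives $c\in(x)^2$, so $c=0$ in $T/J^*$. Hence $m\ge4$, which proves (a).

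If $\kappa=0$, then also $J_5^*\subset(x)^2$, and (ii) gives $I_4^*\subset(x)^2$. But at the vertex of label 5, the loop $\eta$ along the $A_3$ arm satisfies $\eta^4=0$. Its square is not in the cube of the radical, because the subdiagram $A_7$ gives the quotient $\mathbb C[\eta]/(\eta^4)$. So its linear part is not a multiple of $x$, and $I_4^*\not\subset(x)^2$. This proves (b).

*Case (P46).* By (ii) and Lemma 2, $m\ge4$, and $m\ge5$ if $\kappa=0$. So $W_I=\mathbb Cy^3$, which settles type 4. In type 6, if $\rho\in I^*$ we could take $c=\rho$. But $[x,\rho]\equiv-2x(yxy^2+y^2xy)x$ is not a multiple of $\rho'$ modulo $(x^2,y^3)$. This proves (a).

At the vertex of label 6, the three loops satisfy $\eta_1^2=\eta_2^3=\eta_3^5=0$. They sum to zero, and $\eta_1,\eta_2$ have independent linear parts. Since $I_2^*=\mathbb Cx^2$ and $W_I=\mathbb Cy^3$, these parts are $\lambda x$ and $\mu y$, with $\lambda\mu\ne0$. Thus $m=5$ and we may take $c=(\lambda x+\mu y)^5$. Modulo $(x^2,y^3)$,
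$$[x,c]=[x,\ \lambda^2\mu^3\,yxyxy+\lambda\mu^4\,y^2xy^2].$$
This must be a multiple of $\rho'$, so $\alpha\beta\neq0$. ∎

## 4. Normal forms and finite dimensionality

**Proposition 4.** *The Jacobi algebras of admissible potentials of type $\ell$ are exactly those of row $\ell$. The infinite dimensional ones are those stated in Theorem A.*

Preparing a member of row $\ell$ as in §2 gives an admissible potential of type $\ell$. This is immediate except in row 5, for which see (7) below. It remains to reduce an admissible $f$ to the list and to decide when $\dim A<\infty$.

If $\mathfrak n^k\subset J$, then deleting the terms of $f$ of degree at least $k+2$ does not change $J$, by Nakayama's lemma. So power series may be replaced by polynomials once $\dim A<\infty$ is known.

### 4.1 Types 1 and 2

In type 1, $A$ is a nonzero quotient of $\mathbb C[[y]]$, which gives row 1.

In type 2, $J^*$ contains $xy+yx$ and $x^2+3\varepsilon y^2$. These reduce each word of degree $n\geq4$ to a multiple of $y^n$ or $xy^{n-1}$. Rotating one $y$ turns the latter into its negative, so it is removable. Hence $f\approx x^2y+G(y)$, and
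$$A=S/(x^2+G'(y)),\qquad S=F/(xy+yx).$$
Multiplying $x$ and $y$ by units of $\mathbb C[[y^2]]$ defines automorphisms of $S$.

If the odd and even parts of $G'$ are both nonzero, their ratio is $y^k$ times such a unit, with $k$ odd. Absorb a $k$th root of the unit into $y$. In every case $G'$ is now an even unit times $\varepsilon_2y^{2n-1}+\varepsilon_3y^{2m-2}$, with $m,n\geq2$. Absorbing this unit into $x^2$ gives row 2, apart from the bound on $m$.

If $\varepsilon_2=0$, the relation lies in $\mathbb C[[x^2,y^2]]$, over which $S$ is free, so $\dim A=\infty$. If $\varepsilon_2=1$, commuting the relation with $x$ gives $xy^{2n-1}=0$. Hence $y^{2n-1}(y^{2n-1}+\varepsilon_3y^{2m-2})=0$, and $\dim A<\infty$. When $m\ge2n$, this gives $y^{2m-2}=0$ for either value of $\varepsilon_3$, so that term can be dropped.

### 4.2 Type 3

Consider $\Lambda=T/(x^2,\sigma+\alpha y^3)$. Commuting the cubic relation with $y$ and with $x$ shows that $y^3$ is central and that $xyxy=yxyx$. In particular $xyxyx=0$. After eliminating $xy^2$, we see that $\Lambda$ is spanned by the words $y^iw$ with $w\in\{1,x,xy,xyx\}$.

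In degree $n\ge5$, work modulo removable forms and $y^n$. The form $(\sigma+\alpha y^3)y^{n-3}$ removes $xy^{n-1}$. The words $m_i=xy^ixy^{n-2-i}$ then satisfy
$$m_0=0,\qquad m_i+m_{i+1}+m_{i+2}=0.$$
So they repeat the pattern $0,m_1,-m_1$. Rotation gives $(m_{n-3},m_{n-2})=(m_1,0)$, which forces $m_1=0$. Hence $f\approx x^3/3+xy^3+G(y)$ with $G\in y^4\mathbb C[[y]]$. The relations of $A$ are
$$x^2=-y^3,\qquad\sigma=-G'(y).$$

Let $\omega$ be a primitive cube root of unity. If $G=0$, then
$$x\mapsto s^3\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad y\mapsto s^2\begin{pmatrix}1&0\\0&\omega\end{pmatrix}$$
is a representation over $\mathbb C[[s]]$. So $\dim A=\infty$.

Suppose that $G\ne0$ and $\dim A=\infty$. The algebra $A$ is finite over $\mathbb C[[t]]$, where $t=y^3$ is central. It therefore has a nonzero finite dimensional module over the algebraic closure of $\mathbb C((t))$. Put $t=s^3$, and write $x$ in blocks $x_{ij}$ for the eigenvalues $s_i=\omega^is$ of $y$.

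The second relation says that $x_{ii}$ is the scalar $h(s_i)$, where $h=-G'/3y^2\in\mathbb C[[y]]$. For $\{i,j,k\}=\{1,2,3\}$, put $u_k=h(s_i)+h(s_j)$. This is nonzero, since two cube roots of unity never sum to zero. The relation $x^2=-t$ becomes
$$x_{ik}x_{kj}=-u_kx_{ij},\qquad x_{ij}x_{ji}+x_{ik}x_{ki}=-s^3-h(s_i)^2\neq0.$$
The first equation gives $u_kx_{ij}x_{ji}=u_jx_{ik}x_{ki}$. By the second, $x_{ij}x_{ji}$ and $x_{ik}x_{ki}$ are then nonzero scalars.

So for an $s_i$-eigenvector $v$, the vectors $v,x_{ji}v,x_{ki}v$ span a three-dimensional submodule. On it, the trace of $x$ is $\sum h(s_i)\in\mathbb C[[s]]$. It is also an odd multiple of $\sqrt{-s^3}$, a contradiction.

### 4.3 Two identities for types 4 and 6

Take $f$ in the form (P46), and let $d\in\{5,6\}$ be the order of $\varphi$. Let $P,Q$ be the cyclic derivatives of $\varphi$ with respect to the letters $a,b$. Define
$$K_k=\{h\in\mathbb C\langle\!\langle a,b\rangle\!\rangle: hx\in\mathfrak j^{k+1}\}.$$
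This contains all words of degree at least $k$. Multiplication on either side by $a$ or $b$ sends it into $K_{k+2}$ or $K_{k+3}$ respectively.

**Lemma 5.** *We have $aP+bQ\in K_{2d-3}$ and $bPb+aQaQa\in K_{3d-3}$.*

*Proof.* The relations of $A$ are
$$x^2=-yP-y^2Q,\qquad y^3=-Px-Qxy-yQx.$$
Both right sides have order at least $d-1$. So $(aP+bQ)x=-x^4\in\mathfrak j^{2d-2}$, which is the first claim.

Write $\doteq$ for equality after substituting for $y^3$ and discarding words containing $x^2$. Every word of $P$ and $Q$ begins with $x$, so $xy^3x\doteq0$ and $xy\cdot y^3\cdot x\doteq-aQax$. Now compute $xy^7x$ in two ways:
$$-bPbx\doteq xy^2\cdot y^3\cdot y^2x=xy^4\cdot y^3\cdot x\doteq-xy^4Qax\doteq aQaQax.$$
In each discarded term we can substitute for $y^3$ twice in all, giving words of length at least $2d+1$. Since these contain $x^2$, they lie in $\mathfrak j^{3d-2}$. ∎

Let $E$ be the quotient of $\mathbb C\langle a,b\rangle$ by the forms $h$ lying in $K_{\deg h+1}$, that is, those with $hx\in J^*$. We use three facts.

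* If $h=0$ in $E$ and $w$ is a nonempty word in $a,b$, then $hw$ is removable.
* Modulo $x^2$ and $y^3$, every cyclic word of degree at least 5 is zero or a word in $a,b$.
* If $\dim E<\infty$, then $\dim A<\infty$. Indeed, $\operatorname{gr}A$ is spanned by $y^i$ and $y^iw(a,b)xy^j$ with $i,j\le2$.

In the next two subsections, $\equiv$ means equality modulo removable forms.

### 4.4 Type 4

Scale so that $\kappa=1$. Lemma 5 gives
$$ab+ba+\alpha a^3+\beta b^2\in K_7,\qquad b^3+\alpha ba^2b+a^5\in K_{11}.\tag{1}$$
So $ab=-ba$ and $b^3=0$ in $E$. The commutator of the second expression with $b$ gives $a^5b=0$. Next take its anticommutator with $a$. With $\eta=ab+ba$ we have $ab^3+b^3a=\eta b^2-b\eta b+b^2\eta$, and substituting for $\eta$ from (1) gives $a^6\in\mathbb Ca^3b^2$. Hence $a^8=0$, and $E$ is finite dimensional.

A cyclic word of degree at least 6 reduces to $\pm a^ib^j$. It is removable in each of the following cases.

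* $j\ge3$, because $xy\,\rho\,y^2=-b^3$ modulo $y^3$.
* $j=1$, or $j=2$ with $i$ odd, because rotation turns it into its negative.
* $j=2$ with $i\ge5$, or $j=0$ with $i\ge8$, by the relations just found.

There remain $a^3,\dots,a^7$, $b^2$, $a^2b^2$ and $a^4b^2$. We have
$$N_{k,k}\equiv\tfrac1ka^k,\qquad N_{2,4}\equiv\tfrac12b^2,\qquad N_{4,6}\equiv a^2b^2+\tfrac12abab\equiv\tfrac12a^2b^2.$$
Also $N_{2,3}\equiv ab$. So $f\approx g+\mu a^4b^2$ for some normalised $g$ in row 4.

It remains to trade $a^4b^2$ for $y^{11}$. Put $g'=g-\mu y^{11}$. Then $\delta_yg'=y^3+q+O_5$, where $q=xy^2x+xyxy+yxyx$ modulo $x^2$. Hence $y^9+q^3+O_{13}$ lies in the Jacobi ideal of $g'$. Multiplying by $\mu y^2$ gives, as in Lemma 1, a derivation $\xi$ with values in $\mathfrak n^8$ such that
$$e^\xi(g')\sim g+\mu q^3y^2+O_{15}.$$
Exactly five terms of $q^3y^2$ avoid $x^2$ and $y^3$ cyclically, and
$$q^3y^2\equiv\sum_{i=0}^4a^iba^{4-i}b\equiv a^4b^2.$$
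All forms of degree at least 15 are removable. Therefore $g'\approx g+\mu a^4b^2\approx f$, and $g'$ lies in row 4.

### 4.5 Type 6

Scale so that $\alpha=1$, and put $\lambda=\beta\neq0$. By Lemma 5,
$$a^3=-\lambda b^2,\qquad ba^2b=0\qquad\text{in }E.\tag{2}$$
The word $ba^2b$ is itself removable, because $xy\,\rho'\,y^2=-ba^2b$ modulo $y^3$.

The element $c=a^3$ is central in $E$. By exchanging $a^3$ and $b^2$, each cyclic word of degree at least 7 becomes a multiple of $c^mw$. Here $w$ is $1$, $a$, $a^2$, $b$, or a product of factors $ab$ and $a^2b$. Further exchanges and rotations produce the subword $ba^2b$ in these cases:

* the word is $a^5$, or $a^k$ with $k\ge8$;
* $m\ge2$ and $w$ involves $b$, since $c^2b=a\,c\,a^2b$;
* $w$ has a factor $a^2b$ and $c^mw\ne a^2b$.

At most one word survives in each degree. Representatives, and the necklaces containing them, are as follows, with $k\ge2$:
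$$\begin{array}{ccccccc}
a^2b&ab^2&b^3&b^4&ab^4&(ab)^k&b^2(ab)^{k-1}\\
N_{3,4}&N_{3,5}&N_{3,6}&N_{4,8}&N_{5,9}&N_{2k,3k}&N_{2k,3k+1}.
\end{array}\tag{3}$$
A sequence of exchanges that restores the number of letters $b$ has total scalar factor 1. So each word of one of these necklaces is either removable or $\equiv$ the survivor. Necklaces have positive coefficients, so each necklace in (3) is $\equiv$ a nonzero multiple of its survivor.

It remains to bound $k$. Degrees 7 and 8 are spanned by $a^2b$ and $a^4$, so we may take
$$\varphi=\tilde a^3/3+\nu\tilde a^4/4+\lambda b^2/2+O_9,\qquad \tilde a=a+\mu b.$$
Put $\pi=\tilde a^2+\nu\tilde a^3$. Then $P=\pi+O_7$ and $Q=\lambda b+\mu\pi+O_6$. Lemma 5 gives
$$\tilde a\pi+\lambda b^2\in K_9,\qquad b\pi b+\lambda^2ababa\in K_{13}.$$
Multiply the second expression by $b$ on both sides, and use the first:
$$\tilde a^2\pi^3+\lambda^4(ba)^3b\in K_{19}.$$
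The first term commutes with $\tilde a$. Taking the commutator with $\tilde a$ therefore gives $(ab)^4=(ba)^4$ in $E$. Consequently
$$(ab)^5=(ba)^3\,ba^2b=0.\tag{4}$$

By (2) and (4), $c^3=0$ and every sufficiently long word avoiding $a^3$ and $b^2$ vanishes. So $E$ is finite dimensional. By (4), the survivors with $k\ge6$ are removable. The remaining necklaces in (3) are exactly those indexed by $\mathcal T_6$. Since $N_{3,3}+\lambda N_{2,4}\equiv a^3/3+\lambda b^2/2$, we have reached row 6.

### 4.6 Type 5

Scale so that $\kappa=1$, and put $e=xy^3$ and $s=bx=xy^2x$. By Lemma 2, $\operatorname{gr}A$ is a quotient of the algebra $\Lambda$ with relations
$$x^2=0,\quad xyx=0,\quad xy^4=ys-\beta(sy+ex),\quad y^4x=sy-\beta(ys+ex).\tag{5}$$
The third gives $ys\in x\Lambda$. Hence $bs=xy\cdot ys=0$ and $es=b\cdot ys\in s\Lambda$. The fourth, multiplied on the right by $y^2x$, now gives $y^4s\in s\Lambda$. Thus $xy^ms\in s\Lambda$ for every $m$, and
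$$bws=0\quad\text{whenever the word $w$ is empty or begins with $x$.}\tag{6}$$

**Normal form.** In a cyclic word of degree $n\geq6$ other than $y^n$, repeatedly replace $xy^4$ using (5). Each step adds a letter $x$. So the process stops, leaving words in $b,e$ and removable words. By (6), the words with two or more factors $b$ are removable, except for $b^2$. The survivors are $b^2$, $e^kb$ and $e^k$, at most one in each degree.

We can give $\beta$ any value. Indeed, $y\mapsto y+\gamma x$ adds $\gamma$ to $\beta$. The new quartic terms are removed by $x\mapsto x-\gamma xy-\gamma^2x^2/2$. All other new quintic terms have at least two letters $x$, and are removable.

Choose $\beta=-2$. Then $x\mapsto x+y^2$ gives
$$f\approx N_{3,0}+N_{2,2}+N_{0,5}+O_6.\tag{7}$$
The replacement rule now has positive coefficients, so no cancellation occurs when we reduce $xy^{n-1}$. Always choosing the term $ex$ leads to $e^kb$ or $e^k$ in the corresponding degrees, and the term $ys$ takes $xy^5$ to $b^2$. So $xy^{n-1}$ and $y^n$ span degree $n$ modulo removable forms. This gives row 5, once we know that $\dim A<\infty$.

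**Finite dimensionality.** This time choose $\beta=0$, and arrange that $f_6=\mu y^6/6+\nu b^2/2$. Then in $A$,
$$x^2=-yxy+O_5,\qquad xyx=-y^4-\mu y^5-\nu(sy+ys)+O_6.$$
Evaluating each of $x^2yx$ and $xyx^2$ in two ways gives
$$xy^4=ys-\mu\,ysy+O_7,\qquad y^4x=sy-\mu\,ysy+O_7.$$

Work modulo $\mathfrak j^{18}$ and the words of length 17 containing $s$. Inside a word of length 16 we may then use
$$x^2=-yxy,\qquad xyx=-y^4,\qquad xy^4=ys,\qquad y^4x=sy.$$
Hence we may also use $es=xy^2\cdot xy^4=sy\cdot y^3=y^4e$. Applying the first rule to the word $essy^3x$ gives $-e^4x$. On the other hand,
$$essy^3x=y^8\cdot xy^4\cdot y^2x=y^9\cdot sy\cdot yx=y^{13}xyx=-y^{17}.$$
So $e^4x=y^{17}$ in $\operatorname{gr}A/(s)$.

In this quotient $xy^4=y^4x=0$, so it is spanned by the $y^n$ and the $y^ie^kxy^j$ with $i,j\le3$. The new relation gives $y^{21}=e^5x=0$, so the quotient is finite dimensional. Finally $(s)^2=0$ by (6), so $\dim A<\infty$.

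This completes the proof of Proposition 4. ∎

## 5. Constructing the contractions

**Lemma 6.** *The noncommutative deformation algebra of $C\subset X_g$ is $\operatorname{Jac}(g)$.*

*Proof.* After twisting by a line bundle, we may deform $\mathcal O_C$. Let $(S,\mathfrak m)$ be an Artinian local algebra, not necessarily commutative. The projection $u\colon X_g\to\mathbb P^1$ is affine, and $H^1(\mathcal O_{\mathbb P^1})=0$. So a deformation over $S$ pushes forward to $\mathcal O_{\mathbb P^1}\otimes S$. Up to conjugation by a unit of $S$, it amounts to commuting elements $w,v\in\mathfrak m[u]$ for which $w',v'\in\mathfrak m[u^{-1}]$.

The condition on $w'$ says that $w=x+yu$ with $x,y\in\mathfrak m$. The equation $v'=u^3v+\Phi$ is solvable, and then uniquely, exactly when the coefficients of $u^2$ and $u$ in $\Phi(u,x+yu)$ vanish. These coefficients are $\delta_xg$ and $\delta_yg$.

Commutativity is automatic. In the equation $[w,v']=u^3[w,v]$, the left side has $u$-degree at most 1 and the right side is divisible by $u^3$, so both vanish. ∎

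**Proposition 7.** *Let $g$ be normalised, in row $\ell$. The completion $\mathfrak X$ of $X_g$ along $C$ is the completion of a contraction of length at most $\ell$.*

*Proof.* We filter $\mathcal O_{\mathfrak X}$ by a valuation whose graded pieces have no $H^1$.

**Step 1: the valuation.** Put $r=1,2,3,4,4,5$ in rows $1,\dots,6$ respectively. Modulo $w^{r+1}$, and with $\gamma\in\{0,1\}$, the function $\Phi$ is as follows. The last column defines a rational function $t$, which will approximate the equation of a hyperplane section.
$$\begin{array}{c|l|l}
\ell&\Phi&t\\ \hline
1&(u^2+\gamma)w&(u^3-1)v+(u^2+\gamma)w\\
2&(u+\gamma u^{-1})w^2&(u^3-\gamma u-1)v+uw^2\\
3&u^2w^2+(u^{-1}+\gamma u^{-2})w^3&(u^2-\gamma u-1)(uv+w^2)+w^3/u\\
4&u^2w^2+u^{-2}w^3+u^{-1}w^4&(u-1)(uv+w^2)+w^4/u^2\\
5&u^2w^2+w^3+u^{-3}w^4&(u+1)(u^2v+uw^2+w^3/u)+w^4/u^3\\
6&u^2w^2+u^{-2}w^3+(u^{-1}+\lambda u^{-2})w^5&(u-\lambda)(uv+w^2)+w^5/u^2
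\end{array}$$
Substituting $v=u^{-3}(v'-\Phi)$ expresses $t$ in the second chart, again modulo $w^{r+1}$:
$$\begin{array}{c|l}
1&(1-u'^3)v'+(1+\gamma u'^2)w'\\
2&(1-\gamma u'^2-u'^3)v'+(1+\gamma^2u'+\gamma u'^2)w'^2\\
3&(1-\gamma u'-u'^2)v'+(1+\gamma^2+\gamma u')w'^3\\
4&(1-u')(u'v'-w'^3)+w'^4/u'\\
5&(1+u')v'-w'^4\\
6&(1-\lambda u')(u'v'-w'^3)+\lambda^2w'^5/u'
\end{array}$$

The completed local ring at the generic point of $C$ is $\mathbb C(u)[[w,t]]$. Give $w$ weight 1, and give $t$ an irrational weight $\tau\in(r,r+1)$. Each nonzero local function then has a unique leading term $\psi(u)t^kw^n$ of least weight.

Let $\mathcal F^\mu\subset\mathcal O_{\mathfrak X}$ be the ideal of functions of weight at least $\mu$. These coherent ideals are cofinal with the powers of the ideal of $C$. The graded piece of weight $k\tau+n$ is the sheaf $L_{k,n}\subset\mathbb C(u)$ of leading coefficients $\psi$. It is a line bundle on $C$, and $L_{k,n}L_{k',n'}\subset L_{k+k',n+n'}$.

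**Step 2: $L_{k-1,n}\subset L_{k,n}$.** It suffices to show that $t$ is the leading term of a regular function near each point of $C$. Only the polar terms in the two tables need attention.

In rows 3–6 we have $v=-w^2/u$ up to weight at least 3. In rows 4 and 6 we have $v'=w'^3/u'$ up to weight at least 4. So in rows 3, 4 and 6 we may replace
$$\frac{w^3}{u},\ \ \frac{w^4}{u^2},\ \ \frac{w'^4}{u'},\ \ \frac{w^5}{u^2},\ \ \frac{w'^5}{u'}\qquad\text{by}\qquad -wv,\ \ v^2,\ \ w'v',\ \ wv^2,\ \ w'^2v'.$$
The errors have weight at least $r+1>\tau$. In row 5,
$$v=-\frac{w^2}{u}-\frac{w^3}{u^3}-\frac{w^4}{u^5(u+1)}+\frac{t}{u^2(u+1)}.\tag{8}$$
So we may replace $(u+1)w^3/u+w^4/u^3$ by $-(u+1)wv-v^2$, with an error of weight at least 5.

**Step 3: degrees.** Put $d_n=\deg L_{0,n}$. The functions $w$ and $w'$ give $\mathcal O(-n)\subset L_{0,n}$. We now exhibit additional poles.

Outside row 5 there are three distinct points of $C$ at which a local function has leading term of weight $p_i$, with one additional pole:

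* Rows 1 and 2: take $v$ at the three roots of the cubic. Here $(p_i)=(1,1,1)$ and $(2,2,2)$.
* Row 3: take $v$ at $0$, and $uv+w^2$ at the roots of $u^2-\gamma u-1$. Here $(p_i)=(2,3,3)$.
* Rows 4 and 6: take $v$ at $0$, $v'$ at $\infty$, and $uv+w^2$ at $1$ or $\lambda$. Here $(p_i)=(2,3,4)$ and $(2,3,5)$.

Hence $d_n\ge-n+\sum_i\lfloor n/p_i\rfloor$.

In row 5, use (8). The functions $v$, $uv+w^2$ and $v^2+w(uv+w^2)$ have leading terms
$$-\frac{w^2}{u},\qquad-\frac{w^3}{u^2},\qquad\frac{(2u+1)w^5}{u^4(u+1)}.$$
Their products with $w$ and with each other give poles at $0$ of orders $0,1,2,2,4$ for $n=1,\dots,5$. At $u=-1$, the function $u^2v+uw^2+w^3/u$ gives a simple pole for $n=4$. So $d_1,\dots,d_4\ge-1$, $d_5\ge0$, and $d_{20}\ge-20+16+5=1$.

Thus in every row $d_n\ge-1$ for $n<\ell$, $d_\ell\ge0$, and some $d_n$ is positive. Since $d_{m+n}\ge d_m+d_n$, Step 2 gives
$$\deg L_{k,n}\ge d_n\ge-1\quad\text{for all }k,n,$$
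and $d_n$ grows at least linearly in $n$.

**Step 4: the contraction.** All the groups $H^1(L_{k,n})$ vanish. So every global section of $L_{k,n}$ lifts, one weight at a time, to an element of $R=H^0(\mathcal O_{\mathfrak X})$. In particular some $\tilde t\in R$ has leading term $t$.

Let $\mathfrak a\subset\mathcal O_{\mathfrak X}$ be generated by the global functions vanishing on $C$. For $k\ge1$, either $L_{k,n}=L_{k-1,n}$, or $L_{k,n}$ has degree at least 0 and is globally generated. The bundle $L_{0,n}$ is globally generated for large $n$. So in all large weights, every leading term is attained by a multiple of $\tilde t$ or by a local combination of global functions. By Krull's intersection theorem, $\mathcal F^\mu\subset\mathfrak a$ for large $\mu$.

Finitely many generators of $\mathfrak a$ therefore define a proper adic morphism $\mathfrak X\to\operatorname{Spf}\mathbb C[[s_1,\dots,s_N]]$. The bundle $u^*\mathcal O(1)$ is ample on its closed fibre. By Grothendieck's algebraisation theorem [20, 5.4.5], $\mathfrak X$ is the completion of a projective scheme $\mathcal X$ over $\mathbb C[[s_1,\dots,s_N]]$. This scheme is regular, connected and three-dimensional, and $R=H^0(\mathcal O_{\mathcal X})$ is a complete normal local domain.

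The codimension of $R\cap\mathcal F^\mu$ in $R$ is $\sum_{k\tau+n<\mu}h^0(L_{k,n})$, which grows at least cubically in $\mu$. Since $\mathfrak m_R^\mu\subset\mathcal F^\mu$ for integers $\mu$, we get $\dim R=3$. So $\mathcal X\to\operatorname{Spec}R$ is birational, with reduced closed fibre $C$. The form $du\wedge dw\wedge dv=-du'\wedge dw'\wedge dv'$ trivialises the canonical bundle. By (G4), this morphism is a contraction.

**Step 5: the length.** At the generic point of $C$, the quotient by $\tilde t$ is a discrete valuation ring with uniformiser $w$, in which $t$ has order at least $r+1>\tau$. Since $d_\ell\ge0$, some element of $\mathfrak m_R$ has leading term $\psi w^\ell$. It has order exactly $\ell$ in this ring. So the length is at most $\ell$. ∎

## 6. Proofs of the theorems

**The contraction algebra of a flop of length $\ell$ has type $\ell$.** By (G1)–(G3) and Proposition 3(a), the type, or the absence of one, depends only on the length. For each $\ell$, choose $g$ in row $\ell$ with $\dim\operatorname{Jac}(g)<\infty$. By Proposition 7, Lemma 6 and (G1), it gives a flop of type $\ell$ and length at most $\ell$. These six flops have distinct types, hence distinct lengths. So their lengths are $1,\dots,6$ in order, which proves the claim.

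**The type of $\Gamma(\Delta,i)$ is the label of $i$.** By (G2) and (G3), this algebra is a central quotient of the contraction algebra of a flop whose length is that label. Proposition 3(a) and the previous paragraph apply.

*Proof of Theorem A.*

(1)⇒(2). By Proposition 3(a), $\operatorname{Jac}(f)$ has type $\ell$. In particular $\ell$ is determined by the algebra. The labels 5 and 6 occur only in $E_8$, so $f$, once prepared, is admissible by Proposition 3(b). Apply Proposition 4.

(3)⇒(1). This is (G1) and (G2).

(2)⇒(3). By Proposition 7, Lemma 6 and (G1), $\operatorname{Jac}(g)$ is the contraction algebra of a contraction of some length $\ell'$. By the two implications just proved, it has type $\ell'$. Hence $\ell'=\ell$.

The assertion on dimensions is part of Proposition 4. ∎

By (G1), it follows that there is no divisor-to-curve contraction of length 4, 5 or 6.

*Proof of Theorem B.* If $g$ is normalised in row $\ell$ and $\dim\operatorname{Jac}(g)<\infty$, we have shown that the completion of $X_g$ comes from a flopping contraction of length $\ell$. Conversely, by Theorem A, any flopping contraction of length $\ell$ has the same contraction algebra as one of these. By (G5), the two contractions are isomorphic. ∎
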